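\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\d{\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\P{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\bar b}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tJ}{\widetilde J_N}
\newcommand{\fdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\noi}{\noindent}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Invariance Principles for Bounded Functions of\\ Tempered and Untempered Fractionally Integrated Processes}
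\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the limits of partial sums of a bounded function of a moving average with memory parameter $0<d<1/2$ and i.i.d.\ innovations with tail index $\alpha>2$. All Appell ranks and all boundary cases are covered, which answers a question left open by Surgailis (2004). The limit is a Hermite process, a Brownian motion, a stable L\'evy process, or an independent sum of a Hermite and a stable process. The stable index is either $\alpha(1-d)$ or a new one, $\alpha(1-d)/(d+1/2)$. We also allow a tempering parameter $\lambda_N$ that vanishes at any rate. There are then two critical rates, $N^{-1}$ and $N^{-1/(\alpha(1-d))}$, which lead to combinations of tempered Hermite processes and to non-stable L\'evy processes. As an application we find the exact moment conditions for the central and non-central limit theorems for functions of long memory linear processes.
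\end{abstract}

{\small\noi{\it Keywords:} invariance principle; tempered linear process; long memory; Appell rank; tempered Hermite process; stable L\'evy process; Hoeffding decomposition.}

\section{Introduction}

This paper is concerned with the partial sums
\begin{equation}\label{SN}
S_N(t)=\sum_{n=1}^{[Nt]}\big(h(X_{\lambda_N}(n))-\E h(X_{\lambda_N}(n))\big),\qquad t\in[0,1],
\end{equation}
of a bounded measurable function $h$ of the tempered moving average
\begin{equation}\label{X}
X_\lambda(n)=\sum_{j=0}^\infty \e^{-\lambda j}b(j)\zeta(n-j),\qquad
b(j)=j^{-\beta}\big(1+O(1/j)\big),\quad \beta=1-d\in(\tfrac12,1).
\end{equation}
Here $0\le\lambda_N\to0$, and the untempered case $\lambda_N\equiv0$ is included. Up to a constant factor, which can be absorbed in $h$, the ARFIMA$(p,d,q)$ and ARTFIMA$(p,d,\lambda,q)$ processes with $0<d<1/2$ have this form (\cite{SS}, Prop.~2.1). The $\zeta(n)$ are independent copies of a variable $\zeta$ with
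\begin{equation}\label{zeta}
\E\zeta=0,\qquad \E\zeta^2=1,\qquad |\E\e^{\i u\zeta}|\le C(1+|u|)^{-\delta_0}\quad\text{for some }\delta_0>0 .
\end{equation}
Except in Section~\ref{sec5}, we also assume that for some $\alpha>2$
\begin{equation}\label{tail}
\lim_{x\to\infty}x^\alpha\P(\pm\zeta>x)=c_\pm,\qquad c_++c_->0,\qquad \E\zeta_\pm^4<\infty\ \text{ if } c_\pm=0 .
\end{equation}

For the linear statistic $h(x)=x$, Sabzikar and Surgailis \cite{SS} showed that the limit is decided by $\lambda_*=\lim N\lambda_N$. With finite variance it is a fractional Brownian motion, a tempered fractional Brownian motion of the second kind or a Brownian motion, according as $\lambda_*$ is zero, positive and finite, or infinite. Yu \cite{Yu} treats the boundary $\beta=1$. Empirical distribution functions and robust estimators, however, involve nonlinear and often discontinuous $h$. The nonlinear results known to us with a vanishing parameter concern multilinear forms with $\lambda_N=\lambda_*/N$ (Sabzikar \cite{Sab}) and Gaussian autoregressions (Bellerino and Rohde \cite{BR}).

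The nonlinear theory is incomplete even for $\lambda=0$. Let $k$ be the Appell rank of $h$ (Definition~\ref{rank}) and put
\begin{equation}\label{exponents}
H_m=1-m(\beta-\tfrac12),\qquad \gamma=\alpha\beta,\qquad \tg=\gamma/H_1 .
\end{equation}
For Gaussian $\zeta$ the limit of $S_N$ is a Hermite process if $H_k>1/2$ (Dobrushin and Major \cite{DM}, Taqqu \cite{Taq}) and a Brownian motion otherwise (Breuer and Major \cite{BM}). Ho and Hsing \cite{HH} and Wu \cite{Wu} obtained such theorems for linear processes with at least four moments. Surgailis \cite{S04} discovered that they fail with fewer moments. For $2<\alpha<4$ and $k=2,3$ he proved that $N^{-1/\gamma}S_N$ tends to a $\gamma$-stable L\'evy process when $1/\gamma>H_k\vee\frac12$, and he left open the complete characterization of the limits. To our knowledge it has remained open. The infinite variance case is studied in \cite{KS,S02,LXX,XXY}. For unbounded $h$ with $\E h^2(X)=\infty$, independent sums of Hermite and stable processes were found by Vai\v ciulis \cite{Vai} and by Sly and Heyde \cite{SH}.

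Our first result, Theorem~\ref{main1}, gives the characterization. For every $h$ of finite rank it provides the normalization and a non-degenerate limit, and it contains a new kind of limit. An innovation of size $x$ displaces the process for about $\Lambda=|x|^{1/\beta}$ steps and adds about $I_\pm\Lambda$ to $S_N$, where $I_\pm$ are linear functionals of $h$. This is the origin of the index $\gamma$ in \cite{S02,S04}. If $I_\pm=0$, what remains is the response of the displaced process to the other innovations. It is conditionally Gaussian of size $\Lambda^{H_1}$, and these responses add up to a symmetric $\tg$-stable process.

Our second result, Theorem~\ref{main2}, allows any $\lambda_N\to0$. Besides $\lambda_*$, the limit depends on $\mu=\lim N^{1/\gamma}\lambda_N$. Two effects have no counterpart in \cite{SS}. For $k\ge3$ and $0<\lambda_*<\infty$, the tempered Hermite process of order $k$ is accompanied by those of orders $k-2,k-4,\dots$ Moreover, tempering can turn a limit with all moments finite into one with infinite variance.

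As an application we identify, for generic $h$ of rank $k\ge2$, the exact conditions that replace the fourth moment. They are $\E|\zeta|^{2/\beta}<\infty$ for the central limit theorem and $\P(|\zeta|>x)=o(x^{-1/(\beta H_k)})$ for the non-central one.

We take from \cite{HH} the smoothing of $h$ and the expansion in multilinear forms, and from \cite{S02,S04} the approximation by an i.i.d.\ sum. The difficulty is that the terms of order between $1$ and $k$ can have a variance much larger than the square of their typical size. We control them with a square function inequality for the Hoeffding decomposition (Lemma~\ref{square}), which needs only two moments.

Section~\ref{sec2} introduces the rank and the decomposition, and Section~\ref{sec3} the limit processes. The invariance principles are stated in Section~\ref{sec4} and the moment conditions in Section~\ref{sec5}. The main proofs are in Section~\ref{sec6}.

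Constants $C$ do not depend on $N$ or $\lambda$. The norms of $L^p$ and $\ell^q$ are $\|\cdot\|_p$ and $|\cdot|_q$. Convergence of finite-dimensional distributions is written $\fdd$, and $B,B'$ are standard Brownian motions. We put $x_\pm=\max(\pm x,0)$, $\F_n=\sigma(\zeta(s),s\le n)$, and $\lambda^{-1}=\infty$ if $\lambda=0$.

\section{Bounded functions of a tempered process}\label{sec2}

Let $0\le\lambda\le1$, $b_j=\e^{-\lambda j}b(j)$ and $\bb_j=\e^{-\lambda j}(1+j)^{-\beta}$, so that $|b_j|\le C\bb_j$. Sequences indexed by $j\ge0$ are extended by zero to $j<0$. For a finite set $A\subset\{0,1,\dots\}$ define
\[
G_{\lambda,A}(x)=\E h\Big(x+\sum_{j\notin A}b_j\zeta(-j)\Big),\qquad G_\lambda=G_{\lambda,\emptyset},\qquad G=G_0 .
\]

\begin{prop}\label{smooth}
For every $r$, uniformly in $\lambda$, $|A|\le r$ and $0\le m\le r$,
\begin{equation}\label{Gbd}
\|G^{(m)}_{\lambda,A}\|_\infty\le C,\qquad \|G^{(m)}_{\lambda,A}-G^{(m)}_\lambda\|_\infty\le C\sum_{j\in A}\bb_j^2 .
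\end{equation}
Moreover, $G$ is an entire function.
\end{prop}

\noi{\it Proof.} Let $U$ have characteristic function $\phi$ and be independent of $U'$. Bounding the $L^1$ norm of the $m$th derivative of the density of $U$ by Cauchy--Schwarz and Plancherel gives
\begin{equation}\label{sob}
\Big|\frac{\d^m}{\d x^m}\E h(x+U+U')\Big|\le C\big(\|u^m\phi\|_2+\|(u^m\phi)'\|_2\big).
\end{equation}
Fix $n+r$ indices with $b(j)\ne0$, and let $U$ be the sum of $b_j\zeta(-j)$ over $n$ of them that lie outside $A$. Then $|\phi|+|\phi'|\le C(1+|u|)^{-(n-1)\delta_0}$, and a large $n$ gives the first bound. The second follows from $G_\lambda(x)=\E G_{\lambda,A}(x+\sum_{j\in A}b_j\zeta(-j))$, Taylor's formula and $\E\zeta=0$.

Now take $U=X_0(0)$. The characteristic function of $\zeta$ satisfies $|\phi_\zeta(v)|\le\e^{-v^2/4}$ near zero and $|\phi_\zeta'(v)|\le|v|$. Using the factors with $j\ge C|u|^{1/\beta}$ we get $|\phi|+|\phi'|\le C\exp(-c|u|^{1/\beta})$. By \eqref{sob}, $\|G^{(m)}\|_\infty\le C^{m}m^{\beta m}$ for $m\ge1$. Since $\beta<1$, $G$ is entire. \eop

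Put $a_m(\lambda)=G_\lambda^{(m)}(0)$, $a_m=a_m(0)$ and
\[
g(x)=G(x)-G(0)-a_1x,\qquad \tilde g(x)=G'(x)-a_1-a_2x,\qquad I_\pm=\int_0^\infty g(\pm u^{-\beta})\,\d u .
\]
Both $|g(x)|$ and $|\tilde g(x)|$ are at most $C\min(|x|,x^2)$.

\begin{defn}\label{rank}{\rm
The {\it Appell rank} of $h$ is $k=\inf\{m\ge1:a_m\ne0\}$. We call $h$ {\it balanced} if $c_+I_+=c_-I_-=0$.}
\end{defn}

By Proposition~\ref{smooth}, $k<\infty$ unless $G$ is constant. If $\phi_\zeta$ has no real zeros, Wiener's Tauberian theorem shows that $k<\infty$ for every $h$ that is not a.e.\ constant. We assume $k<\infty$ from now on; see Remark~\ref{scope} for the other case. Then $G$, being bounded, is not a polynomial, so neither $g$ nor $\tilde g$ vanishes identically on a half-line.

Ranks are sensitive to perturbations (see Bai and Taqqu \cite{BT}), and tempering is one. Its effect is measured by
\[
\tau_\lambda=\frac12\sum_{j\ge0}b(j)^2(1-\e^{-2\lambda j})\sim\kappa\lambda^{2\beta-1}\quad(\lambda\to0),\qquad
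\kappa=\frac12\int_0^\infty u^{-2\beta}(1-\e^{-2u})\,\d u .
\]

\begin{prop}\label{drift}
As $\lambda\to0$, $G_\lambda^{(m)}\to G^{(m)}$ uniformly for every $m$. If $1\le m\le k$ and $0<\vartheta<\min(\gamma,3\beta,2)-1$, then
\[
a_m(\lambda)=O\big(\tau_\lambda^{(k+1-m)/2}+\lambda^\vartheta\big)+
\begin{cases}a_k(-\tau_\lambda)^l/l!,&k-m=2l,\\ 0,&k-m\text{ odd.}\end{cases}
\]
\end{prop}

\noi{\it Proof.} Let $z_j$ be independent standard normal variables, independent of the innovations. Put $\zeta_j^s=\e^{-s}\zeta(-j)+(1-\e^{-2s})^{1/2}z_j$ and
\[
\widehat G(x)=\E h\Big(x+\sum_jb(j)\zeta_j^{\lambda j}\Big)=\E G_\lambda(x+\sqrt{2\tau_\lambda}\,z_0).
\]
Choose $r\in[2,3]$ with $r<\alpha$ and $r\beta>1+\vartheta$. Let $F$ have three bounded derivatives, and let $F_0$ be $F$ minus its quadratic Taylor polynomial at zero. Then $|F_0^{(i)}(y)|\le C|y|^{r-i}$ for $i\le2$. The first two moments of $\zeta_j^s$ do not depend on $s$, so the change of $\E F(b\zeta_j^s)$ in $s$ equals that of $\E F_0(b\zeta_j^s)$. The latter and its derivative $\E[b^2F_0''(b\zeta_j^s)-b\zeta_j^sF_0'(b\zeta_j^s)]$ are both $O(|b|^r)$. Hence
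\[
|\E F(b\zeta_j^s)-\E F(b\zeta_j^0)|\le C|b|^r\min(1,s).
\]
Replace $\zeta_j^0$ by $\zeta_j^{\lambda j}$ one index at a time. By \eqref{sob} the other summands provide uniformly bounded derivatives. This gives
\[
\|\widehat G^{(m)}-G^{(m)}\|_\infty\le C\sum_j|b(j)|^r(\lambda j)^\vartheta\le C\lambda^\vartheta .
\]
Taylor's formula in the time variable of the heat equation gives $G_\lambda^{(m)}=\sum_{l<n}(-\tau_\lambda)^l\widehat G^{(m+2l)}/l!+O(\tau_\lambda^n)$ uniformly. Take $n=1$ for the first claim, and the least $n$ with $m+2n>k$ for the second. \eop

For a function $F$ of $x=(x_j)_{j\in A}$, let $\Delta_AF(x,x')$ be its mixed difference, obtained by taking the difference between the values at $x_j$ and $x_j'$ in every coordinate. Put $F^\circ(x)=\E\Delta_AF(x,\zeta')$, where $\zeta'$ consists of independent copies of $\zeta$. The Hoeffding decomposition (see \cite{ES}) is the orthogonal expansion
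\[
h(X_\lambda(n))-\E h(X_\lambda(n))=\sum_{A\ne\emptyset}h_A\big(\zeta(n-j),j\in A\big),\qquad
h_A=\Big(G_{\lambda,A}\Big(\sum_{j\in A}b_jx_j\Big)\Big)^\circ .
\]
Let $\Pi_m$ and $\Pi_{\ge m}$ be the projections on the terms with $|A|=m$ and $|A|\ge m$. With $\lambda=\lambda_N$ define
\[
Y_m(t)=\sum_{n=1}^{[Nt]}\sum_{|A|=m}\prod_{j\in A}b_j\zeta(n-j),\qquad R_m=\Pi_mS_N-a_m(\lambda)Y_m .
\]
Then
\begin{equation}\label{dec}
S_N=\sum_{m=1}^ka_m(\lambda)Y_m+\sum_{m=1}^kR_m+\Pi_{\ge k+1}S_N .
\end{equation}
In particular $R_1(t)=\sum_{n=1}^{[Nt]}\sum_j\eta_j(\zeta(n-j))$, where
\[
\eta_j(x)=G_{\lambda,\{j\}}(b_jx)-G_\lambda(0)-a_1(\lambda)b_jx,\qquad \E\eta_j(\zeta)=0 .
\]
We write $\eta=\sum_j\eta_j$, and add a superscript $0$ when $\lambda=0$. By \eqref{Gbd}, $\eta_j^0(x)=g(b(j)x)+O(\bb_j^2)$. Since $g$ is Lipschitz and $\int_0^\infty|b([u])-u^{-\beta}|\,\d u<\infty$,
\begin{equation}\label{eta0}
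\eta^0(x)=I_\pm|x|^{1/\beta}+O(1+|x|),\qquad \pm x\ge0 .
\end{equation}

\section{Tempered Hermite and L\'evy limit processes}\label{sec3}

For $H_m>1/2$ and $\lambda\ge0$, the tempered Hermite process of \cite{Sab} is, up to the factor $1/m!$, the multiple Wiener--It\^o integral
\[
Z_{m,\lambda}(t)=\frac1{m!}\int_{\R^m}\Big\{\int_0^t\prod_{i=1}^m(s-y_i)^{-\beta}\e^{-\lambda(s-y_i)}\1_{\{y_i<s\}}\,\d s\Big\}B(\d y_1)\cdots B(\d y_m).
\]
Thus $Z_{m,0}$ is a Hermite process, and $Z_{1,\lambda}=\Gamma(d)B^{I\!I}_{H_1,\lambda}$ in the notation of \cite{SS}. Further, let
\begin{gather*}
\nu(\d x)=\alpha\big(c_+\1_{\{x>0\}}+c_-\1_{\{x<0\}}\big)|x|^{-\alpha-1}\d x,\qquad
\psi_\mu(x)=\int_0^\infty g(xu^{-\beta}\e^{-\mu u})\,\d u,\\
\Phi(z)=\int_0^\infty\frac{\e^{-z(1+2u)}}{u^{\beta}(1+u)^{\beta}}\,\d u,\qquad
v_\pm=\Phi(0)\int_0^\infty\!\!\int_0^\infty\frac{\tilde g(\pm u^{-\beta})\,\tilde g(\pm y^{-\beta})}{|u-y|^{2\beta-1}}\,\d u\,\d y .
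\end{gather*}

\begin{defn}{\rm
(i) For $H_k>1/2$ and $\lambda\ge0$, with the same $B$ in all terms,
\[
\mathcal Z_{k,\lambda}=\sum_{0\le l<k/2}\frac{(-\kappa\lambda^{2\beta-1})^l}{l!}\,Z_{k-2l,\lambda}.
\]
(ii) For $\gamma<2$ and $0\le\mu<\infty$, $L_\mu$ is the L\'evy process with
\[
\log\E\e^{\i\theta L_\mu(t)}=t\int\big(\e^{\i\theta\psi_\mu(x)}-1-\i\theta\psi_\mu(x)\big)\nu(\d x).
\]
(iii) For $\tg<2$, $\widetilde L$ is the symmetric $\tg$-stable L\'evy process with
\[
\log\E\e^{\i\theta\widetilde L(t)}=-t\,\tilde c\,|\theta|^{\tg},\qquad
\tilde c=2^{-\tg/2}\,\Gamma(1-\tg/2)\big(c_+v_+^{\tg/2}+c_-v_-^{\tg/2}\big).
\]}
\end{defn}

The Brownian limits will have the variances
\begin{gather*}
\sigma_1^2=2a_k^2\sum_{0\le l<k/2}\frac{\kappa^{2l}}{(l!)^2(k-2l)!}\int_0^\infty\big(z^{1-2\beta}\Phi(z)\big)^{k-2l}\d z,\qquad
\sigma_2^2=\frac{2a_k^2\Phi(0)^k}{k!},\\
\sigma_3^2=\int\psi_1^2\,\d\nu,\qquad \sigma_4^2=2(c_+I_+^2+c_-I_-^2).
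\end{gather*}

\begin{prop}\label{nondeg}
(i) Let $\gamma<2$. The process $L_0$ is $\gamma$-stable, and it vanishes if and only if $h$ is balanced. For $\mu>0$ and every $h$, $0<\int\psi_\mu^2\,\d\nu<\infty$.

\noi(ii) If $\tg\le2$, then $\beta<3/4<H_1$ and $0<v_\pm<\infty$.
\end{prop}

\noi{\it Proof.} (i) We have $\psi_0(x)=I_\pm|x|^{1/\beta}$ for $\pm x>0$, which gives the first claim. For $\mu>0$, $|\psi_\mu(x)|\le C_\mu\min(|x|^{1/\beta},|x|)$, and $2<\alpha<2/\beta$ gives finiteness. For $1<\mathrm{Re}\,z<1/\beta$, Fubini's theorem yields
\[
\int_0^\infty\psi_\mu(\pm x)x^{-1-z}\d x=\Gamma(1-\beta z)(\mu z)^{\beta z-1}\int_0^\infty g(\pm y)y^{-1-z}\d y .
\]
By uniqueness of the Mellin transform, $\psi_\mu$ vanishes identically on neither half-line.

(ii) The inequalities follow from $2\beta<\gamma\le2H_1=3-2\beta$. Hence $\min(u^{-\beta},u^{-2\beta})$ belongs to $L^{1/H_1}(0,\infty)$, and the integral defining $v_\pm$ converges absolutely by the Hardy--Littlewood--Sobolev inequality. It is positive because the Riesz kernel is strictly positive definite. \eop

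\section{Invariance principles}\label{sec4}

In this section \eqref{X}--\eqref{tail} hold and $h$ is bounded and measurable, of rank $k<\infty$. We begin with the untempered process. Define
\[
(\gamma_h,\,L^h,\,s_h^2)=
\begin{cases}
(\gamma,\ L_0,\ c_+I_+^2+c_-I_-^2),&h\text{ not balanced},\\
(\tg,\ \widetilde L,\ c_+v_++c_-v_-),&h\text{ balanced}.
\end{cases}
\]
The process $L^h$ is used only when $\gamma_h<2$, and $s_h^2$ only when $\gamma_h=2$.

\begin{thm}\label{main1}
Let $\lambda_N\equiv0$ and $H=\max(H_k,1/\gamma_h)$.

\noi(i) {\rm(Non-central limits.)} If $H>1/2$, then
\[
N^{-H}S_N\ \fdd\
\begin{cases}
a_kZ_{k,0},&H_k>1/\gamma_h,\\
L^h,&H_k<1/\gamma_h,\\
a_kZ_{k,0}+L^h,&H_k=1/\gamma_h,
\end{cases}
\]
where $Z_{k,0}$ and $L^h$ are independent.

\noi(ii) {\rm(Critical case.)} If $H=1/2$, then $(N\log N)^{-1/2}S_N\fdd\sigma B$ with $\sigma^2=\sigma_2^2\1_{\{H_k=1/2\}}+s_h^2\1_{\{\gamma_h=2\}}$.

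\noi(iii) {\rm(Central limit.)} If $H<1/2$, then $N^{-1/2}S_N\fdd\sigma B$ for some $\sigma>0$.

\noi In every case the limit is non-degenerate.
\end{thm}

For the tempered process, assume that the limits
\[
\lambda_*=\lim N\lambda_N,\qquad \mu=\lim N^{1/\gamma}\lambda_N
\]
exist in $[0,\infty]$. The table defines a scale $P_N$ and a process $Z$, which come from the memory, and a scale $J_N$ and a process $L$, which come from the large innovations.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
&P_N&Z\\ \hline
H_k>1/2,\ \lambda_*<\infty&N^{H_k}&a_k\mathcal Z_{k,\lambda_*}\\
H_k>1/2,\ \lambda_*=\infty&(N\lambda_N^{1-2H_k})^{1/2}&\sigma_1B\\
H_k=1/2&(N\log(N\wedge\lambda_N^{-1}))^{1/2}&\sigma_2B\\
H_k<1/2&N^{1/2}&0\\ \hline\hline
&J_N&L\\ \hline
\gamma<2,\ \mu<\infty&N^{1/\gamma}&L_\mu\\
\gamma<2,\ \mu=\infty&(N\lambda_N^{\gamma-2})^{1/2}&\sigma_3B'\\
\gamma=2&(N\log(N^{1/2}\wedge\lambda_N^{-1}))^{1/2}&\sigma_4B'\\
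\gamma>2&N^{1/2}&0
\end{array}
\]
Put $D_N=P_N\vee J_N$ and assume $P_N/D_N\to p_*$ and $J_N/D_N\to j_*$. Every sequence $\lambda_N\to0$ has a subsequence along which all four limits exist.

\begin{thm}\label{main2}
(i) If $H_k\ge1/2$ or $\gamma\le2$, then
\[
D_N^{-1}S_N\ \fdd\ p_*Z+j_*L,
\]
where $Z$ and $L$ are independent. If $\lambda_*<\infty$ and $H_k>\max(1/\gamma,1/2)$, the convergence holds in $D[0,1]$ with the $J_1$-topology.

\noi(ii) If $H_k<1/2$ and $\gamma>2$, then $N^{-1/2}S_N\fdd\sigma B$, with the same $\sigma>0$ as for $\lambda_N\equiv0$.
\end{thm}

\begin{rem}{\rm
The limit $\widetilde L$ does occur. Let $\zeta$ be symmetric and let $\phi$ be the characteristic function of $X_0(0)$. Choose $0<u_1<u_2<u_3$ with $\phi(u_i)\ne0$, and a nonzero vector $(\theta_i)$ with $\sum\theta_iu_i^2=\sum\theta_iu_i^{1/\beta}=0$. The function $h(x)=\sum\theta_i\cos(u_ix)/\phi(u_i)$ has $G(x)=\sum\theta_i\cos(u_ix)$, so it is balanced and of rank $4$. For $d=0.35$ and $\alpha=2.2$ we have $H_4=0.4$ and $\gamma=1.43$, and the limit is symmetric stable of index $\tg\approx1.68$.}
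\end{rem}

\begin{rem}{\rm
For $k=1$ one has $j_*=0$, and Theorem~\ref{main2} gives the three Gaussian limits of \cite{SS}. Now let $k=2$, $d=0.4$, $\alpha=2.2$ and $\lambda_N=N^{-a}$, with $h$ not balanced. Put $a_0=(1/\gamma-\frac12)/(H_2-\frac12)\approx0.86$. The limit is a Rosenblatt process for $a>1$, a tempered Rosenblatt process for $a=1$, and a Brownian motion for $a_0<a<1$. It is $1.32$-stable for $1/\gamma<a<a_0$, equals $L_1$ for $a=1/\gamma$, and is again a Brownian motion for $0<a<1/\gamma$.}
\end{rem}

\begin{rem}\label{scope}{\rm
(a) By Proposition~\ref{nondeg}, the limit in Theorem~\ref{main2}(i) vanishes only if $p_*=0$, $h$ is balanced, and $\mu=0$ or $\gamma=2$. Theorem~\ref{main1} resolves this case for $\lambda_N\equiv0$. We do not resolve it for $\lambda_N>0$.

(b) Since $h$ is bounded, $J_1$-convergence to a limit with jumps is impossible.

(c) If $G$ is constant and $\lambda_N\equiv0$, then $N^{-1/2}S_N\fdd\sigma B$ with $\sigma\ge0$. Indeed, by \eqref{Gbd} the weights $w_j(x)$ of Section~\ref{sec6} can then be replaced by $\bb_j^2x$, and the convergence proof of Lemma~\ref{clt} applies with any $k$ such that $H_k<1/2$.}
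\end{rem}

\section{Exact moment conditions}\label{sec5}

In this section $\lambda_N\equiv0$ and we drop \eqref{tail}, so the tails of $\zeta$ are restricted only by $\E\zeta^2=1$. Put
\[
\gamma_0=\sup\{p\le2:\E|\zeta|^{p/\beta}<\infty\}\in[2\beta,2].
\]

\begin{prop}\label{red}
(i) For some $\epsilon>0$ and every $t$,
\begin{equation}\label{reduction}
S_N(t)=a_kY_k(t)+\sum_{s=1}^{[Nt]}\eta^0(\zeta(s))+o_p(P_N)+O_p\big(N^{1/2}+N^{1/\gamma_0-\epsilon}\big),
\end{equation}
and $Y_k(t)=O_p(P_N)$. If $H_k>1/2$, then $N^{-H_k}Y_k\fdd Z_{k,0}$, and the first two terms in \eqref{reduction} differ by $o_p(N^{H_k})$ from two independent processes.

\noi(ii) If $H_k<1/2$ and $\E|\zeta|^{2/\beta}<\infty$, then $N^{-1/2}S_N\fdd\sigma B$ with $\sigma>0$.
\end{prop}

\begin{thm}\label{moments}
Let $k\ge2$ and $I_+I_-\ne0$.

\noi(i) If $H_k>1/2$, then $N^{-H_k}S_N\fdd a_kZ_{k,0}$ if and only if $\P(|\zeta|>x)=o(x^{-1/(\beta H_k)})$.

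\noi(ii) If $H_k<1/2$, then $N^{-1/2}S_N\fdd\sigma B$ for some $\sigma$ if and only if $\E|\zeta|^{2/\beta}<\infty$.

\noi Both conditions remain sufficient when $I_+I_-=0$.
\end{thm}

Both exponents lie strictly between $2$ and $4$. So for such $h$ a finite variance is never enough by itself, and a fourth moment is never needed.

\medskip
\noi{\it Proof of Theorem~\ref{moments}.} Let $\Sigma_N=\sum_{s=1}^N\eta^0(\zeta(s))$. We use two classical facts on centered i.i.d.\ sums \cite{Fel}. If $\Sigma_N=O_p(N^{1/p})$ with $1<p\le2$, then $\P(|\eta^0(\zeta)|>y)=O(y^{-p})$, and the variance is finite when $p=2$. If $1<p<2$, then $\Sigma_N=o_p(N^{1/p})$ if and only if this tail is $o(y^{-p})$. Sufficiency follows from the second fact, \eqref{eta0} and Proposition~\ref{red}.

For necessity, note that $|\eta^0(x)|\asymp|x|^{1/\beta}$ for large $|x|$. Let $\theta=H_k\vee\frac12$ and suppose $S_N(1)=O_p(N^\theta)$. If $\gamma_0<1/\theta$, then \eqref{reduction} gives $\Sigma_N=O_p(N^{1/p})$ for some $p\in(\gamma_0,2]$, which contradicts the definition of $\gamma_0$. Hence $\gamma_0\ge1/\theta$ and $\Sigma_N=O_p(N^\theta)$. This proves (ii).

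In case (i), every limit in law $\Sigma$ of a subsequence of $N^{-H_k}\Sigma_N$ has the property that the independent sum $a_kZ_{k,0}(1)+\Sigma$ is distributed as $a_kZ_{k,0}(1)$. The characteristic function of $\Sigma$ then equals $1$ near zero, so $\Sigma=0$. Thus $\Sigma_N=o_p(N^{H_k})$, and the second fact applies. \eop

\section{Proofs of Theorems~\ref{main1} and \ref{main2} and Proposition~\ref{red}}\label{sec6}

We write $\lambda=\lambda_N$ and $N_*=N\wedge\lambda^{-1}$. Let $V_a(x)$ equal $x^a$, $\log x$ or $1$ according as $a>0$, $a=0$ or $a<0$. By $f$ we denote a fixed linear combination of indicators $\1_{(0,t]}$, $t\le1$, and $f_N(n)=f(n/N)$. For a partial sum process such as $R_m$, $R_m(f)$ is the corresponding sum with weights $f_N(n)$. We often use the von Bahr--Esseen inequality \cite{vBE}: $\E|\sum U_s|^p\le C\sum\E|U_s|^p$ for $1\le p\le2$ and martingale differences $U_s$. It also holds for independent centered variables in a Hilbert space.

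\medskip
\noi{\it A square function inequality.} The proof of the first lemma uses randomization by signs, as in the theory of $U$-statistics \cite{dPG}.

\begin{lem}\label{square}
Let $\omega(s),\omega'(s)$, $s\in\Z$, be i.i.d.\ random elements, and define $F^\circ$ with $\omega'$ in place of $\zeta'$. Let $F_A$, $|A|=m$, satisfy
\[
|\Delta_AF_A(x,x')|\le\sum_{i\in A}u_i(x_i,x_i')\prod_{j\in A\setminus\{i\}}v_j(x_j,x_j'),
\]
where $u_i=u_i'+u_i''$ and $u_i',u_i'',v_j\ge0$. Regard these as random variables by evaluating them at $(\omega(0),\omega'(0))$. Suppose $\sum_i\E u_i^2<\infty$ and $\|v_j\|_2\le\delta(1+j)^{-\beta'}$ with $1/2<\beta'<1$. Let
\[
1\le q<2,\qquad q\le p\le2,\qquad 1/q\ge1-(m-1)(\beta'-\tfrac12).
\]
Then $R=\sum_{n=1}^N\sum_{|A|=m}F_A^\circ(\omega(n-j),j\in A)$ satisfies
\[
\|R\|_p\le C\delta^{m-1}\Big\{\big(N\E|u'|_q^p\big)^{1/p}+\big(N\E|u''|_q^2\big)^{1/2}\Big\}.
\]
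\end{lem}

\noi{\it Proof.} The series over $A$ is orthogonal and converges in $L^2$, so we may assume it is finite. For $\mathcal B\subset\Z$ with $|\mathcal B|=m$, let $\Theta_{\mathcal B}$ be the sum over $1\le n\le N$ of $\Delta_{n-\mathcal B}F_{n-\mathcal B}$, evaluated at the pairs $(\omega(s),\omega'(s))$, $s\in\mathcal B$. Then $R=\E[\sum\Theta_{\mathcal B}\,|\,\omega]$.

Exchanging $\omega(s)$ and $\omega'(s)$ preserves the joint law. It changes the sign of $\Theta_{\mathcal B}$ if $s\in\mathcal B$ and leaves it unchanged otherwise. So $\sum\Theta_{\mathcal B}$ has the law of $\sum\Theta_{\mathcal B}\prod_{s\in\mathcal B}\varepsilon_s$ with independent random signs $\varepsilon_s$. By Jensen's inequality, $\|R\|_p\le\|(\sum\Theta_{\mathcal B}^2)^{1/2}\|_p$.

Write $u_j(s),v_j(s)$ for the values at the $s$th pair. Then $\sum\Theta_{\mathcal B}^2\le m\sum_sU_s$, where
\[
U_s=\sum_{\mathcal B\ni s}\Big(\sum_{n=1}^Nu_{n-s}(s)\prod_{r\in\mathcal B\setminus\{s\}}v_{n-r}(r)\Big)^2 .
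\]
By the triangle inequality and $\|\cdot\|_p\le\|\cdot\|_2$, it suffices to bound $\|(\sum U_s)^{1/2}\|_p$ when $u''=0$, for every $p\in[q,2]$. The conditional mean of $U_s$ given the $s$th pair is at most
\[
C\delta^{2m-2}\sum_{n,n'=1}^N\frac{u_{n-s}(s)\,u_{n'-s}(s)}{(1+|n-n'|)^{(m-1)(2\beta'-1)}}
\le C\delta^{2m-2}\Big(\sum_{n=1}^Nu_{n-s}(s)^q\Big)^{2/q}.
\]
Here we used $(m-1)(2\beta'-1)\ge2-2/q$ and, for $q>1$, the discrete Hardy--Littlewood--Sobolev inequality (\cite{HLP}, Thm.~381). As $x^{p/2}$ is subadditive and concave,
\[
\E\Big(\sum_sU_s\Big)^{p/2}\le C\delta^{p(m-1)}\,\E\sum_s\Big(\sum_{n=1}^Nu_{n-s}^q\Big)^{p/q}
\le C\delta^{p(m-1)}\,\E\Big[|u|_q^{p-q}\sum_s\sum_{n=1}^Nu_{n-s}^q\Big].
\]
The last expectation equals $N\E|u|_q^p$. \eop

Put $\xi=1+|\zeta|+|\zeta'|$, let $\xi_s$ be the same function of the $s$th pair, and define
\[
w_j(x)=\min\big(\bb_jx,(\bb_jx)^2\big),\qquad \ell_\theta=\min\big(\xi^{\theta/\beta},\,\xi\lambda^{\beta-\theta}\big)\quad(\theta>\beta).
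\]
Let $1\le q<1/\beta$ and $0\le\epsilon<2\beta-1$. Splitting the sum at $j=\xi^{1/\beta}$, or using $w_j(\xi)\le\bb_j\xi$, we get
\begin{equation}\label{wq}
\Big(\sum_j(1+j)^\epsilon w_j(\xi)^q\Big)^{1/q}\le C\ell_{(1+\epsilon)/q}.
\end{equation}
From $\P(\xi>x)\le Cx^{-\alpha}$, splitting at $\xi=\lambda^{-\beta}$ for the second bound,
\begin{equation}\label{ell}
\E\ell_\theta^p\le C\quad(p\theta<\gamma),\qquad \E\ell_\theta^2\le CV_{2\theta-\gamma}(\lambda^{-1})\quad(\lambda\le1/2).
\end{equation}

The kernels of $R_m$ are $F_A^\circ$ with $F_A=G_{\lambda,A}(\sum b_jx_j)-a_m(\lambda)\prod b_jx_j$. The mixed derivative of $F_A$ is $\prod b_j\cdot\{G^{(m)}_{\lambda,A}(\sum b_jx_j)-a_m(\lambda)\}$. By \eqref{Gbd}, the expression in braces is bounded in absolute value by $C\sum_{i\in A}\min(1,\bb_i(1+|x_i|))$. So Lemma~\ref{square} applies with $u_i=Cw_i(\xi)$ and $v_j=\bb_j\xi$, and gives
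\begin{equation}\label{Rm}
\|R_m(t)\|_p\le C\big(N\E\ell_{1/q}^p\big)^{1/p}\qquad(1\le q\le p\le2,\quad q<1/\beta,\quad 1/q\ge H_{m-1}).
\end{equation}
The gain for $m\ge2$ is that $q>1$ is allowed.

Boundary effects are controlled by $\cE_s=|((f_N(s+j)-f_N(s))w_j(\xi_s))_j|_q$. We have
\[
\sum_s|f_N(s+j)-f_N(s)|^q\le C(j\wedge N)\le CN^{1-\epsilon}j^\epsilon .
\]
Arguing as at the end of the last proof, $\sum_s\E\cE_s^p\le CN^{1-\epsilon}\E[\ell_{1/q}^{p-q}\ell_{(1+\epsilon)/q}^q]$ for $p\ge q$. If $q\gamma\le2$, take $\epsilon$ small and $\gamma(1-\epsilon)<p/q<\gamma-\epsilon$. Then $q\le p<2$ and, for some $\epsilon'>0$,
\begin{equation}\label{bd1}
\Big(\sum_s\E\cE_s^p\Big)^{1/p}\le CN^{1/(q\gamma)-\epsilon'} .
\end{equation}
For $q=1$ and $\lambda>0$, the inequality $\ell_{1+\epsilon}\le\lambda^{-\epsilon}\ell_1$ gives
\begin{equation}\label{bd2}
\sum_s\E\cE_s^2\le C(N\lambda)^{-\epsilon}N\,\E\ell_1^2 .
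\end{equation}

\begin{lem}\label{jump}
If $\gamma>2$, then $R_m(t)=O_p(N^{1/2})$ for all $m$. If $\gamma\le2$, then $R_m(t)=o_p(J_N)$ for $m\ge2$, and
\[
R_1(t)=\sum_{s=1}^{[Nt]}\eta(\zeta(s))+o_p(J_N),\qquad J_N^{-1}R_1\fdd L .
\]
\end{lem}

\noi{\it Proof.} For $\gamma>2$ use \eqref{Rm} with $q=1$, $p=2$. Let $\gamma\le2$ and $m\ge2$, and take $q>1$ close to $1$. If $\gamma=2$, then $p=2$ gives $O(N^{1/2})$. If $\gamma<2$ and $\mu<\infty$, then $p\in(\gamma,q\gamma)$ gives $O(N^{1/p})$. If $\gamma<2$ and $\mu=\infty$, then $p=2$ gives $O((N\lambda^{\gamma-2/q})^{1/2})$. Each bound is $o(J_N)$.

By \eqref{Gbd}, $|\eta_j(x)|\le Cw_j(1+|x|)$. So $R_1(f)-\sum_sf_N(s)\eta(\zeta(s))$ is a sum of independent centered terms bounded by $C\cE_s$, with $q=1$. It is $o_p(J_N)$ by \eqref{bd2} if $\gamma<2$ and $\mu=\infty$, and by \eqref{bd1} otherwise.

It remains to treat the i.i.d.\ sum. Write $\eta(y)/\Lambda=\int_0^\infty\eta_{[\Lambda u]}(y)\,\d u$. Propositions~\ref{smooth} and \ref{drift} and dominated convergence, with majorant $C\min(u^{-\beta},u^{-2\beta})$, show that
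\begin{equation}\label{riem}
\psi^N(x_N):=\Lambda^{-1}\eta(\Lambda^\beta x_N)\to\psi_z(x)\quad\text{if }\Lambda\to\infty,\ \lambda\Lambda\to z<\infty,\ x_N\to x .
\end{equation}
The measures $\nu_N=\Lambda^\gamma\P(\Lambda^{-\beta}\zeta\in\cdot)$ converge vaguely to $\nu$ away from zero, and $\nu_N(|x|>y)\le Cy^{-\alpha}$. Also $|\psi^N(x)|\le C(|x|^{1/\beta}+\Lambda^{-1})$ by \eqref{wq}.

If $\gamma<2$ and $\mu<\infty$, take $\Lambda=N^{1/\gamma}$. As $1/\beta<\alpha<2/\beta$, the integral $\int(\e^{\i\theta\psi^N}-1-\i\theta\psi^N)\,\d\nu_N$ tends to the exponent of $L_\mu$, as required.

If $\gamma<2$ and $\mu=\infty$, take $\Lambda=1/\lambda$. Now also $|\psi^N(x)|\le C(1+|x|)$. Hence $\int(\psi^N)^2\d\nu_N\to\sigma_3^2$, and the contribution of $|x|>y$ is uniformly small for large $y$. Since $J_N/\Lambda=(N\lambda^\gamma)^{1/2}\to\infty$, Lindeberg's theorem applies.

If $\gamma=2$, put $\Lambda_0=N^{1/2}\wedge\lambda^{-1}$, $\Lambda_1=N^{1/2}(\log\Lambda_0)^{1/4}=o(J_N)$ and $U=|\zeta|^{1/\beta}$. We may discard the summands with $U>\Lambda_1$, because $N\E[U;U>\Lambda_1]=o(J_N)$. The remaining ones are bounded by $C\Lambda_1$. For small $\delta$, \eqref{riem} with $z=0$ shows that the range $1/\delta\le U\le\delta\Lambda_0$ contributes $(\sigma_4^2+o(1))\log\Lambda_0$ to their second moment, as $N\to\infty$ and then $\delta\to0$. By $|\eta(\zeta)|\le C\ell_1$, the rest of $U\le\Lambda_1$ contributes $O_\delta(\log\log\Lambda_0)$. Lindeberg's theorem applies again. \eop

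\noi{\it The polynomial part.} Put $\rho_M(n)=\sum_{j\ge M}\bb_j\bb_{j+|n|}$ and $\rho=\rho_0$. Then $\rho(n)\le C(1+|n|)^{1-2\beta}\e^{-\lambda|n|}$, so
\begin{equation}\label{rho}
\sum_{|n|\le N}\rho(n)^m\le CV_{2H_m-1}(N_*).
\end{equation}
Write $y_m=(NV_{2H_m-1}(N_*))^{1/2}$, so that $y_k\asymp P_N$, and
\[
Y=a_k\sum_{0\le l<k/2}\frac{(-\tau_\lambda)^l}{l!}\,Y_{k-2l}.
\]

\begin{lem}\label{poly}
(i) $\|Y_m(t)\|_2+\|\Pi_{\ge m}S_N(t)\|_2\le Cy_m$. Uniformly in large $M$,
\begin{equation}\label{high}
\Big\|\Pi_{\ge m}\sum_{n=1}^N\E[h(X_\lambda(n))|\F_{n-M}]\Big\|_2^2\le CN\sum_{|n|\le N}\rho_M(n)^m .
\end{equation}
(ii) If $H_k<1/2$, then $\sum_{m<k}|a_m(\lambda)|y_m=o(D_N)$.

\noi(iii) If $H_k\ge1/2$, then $\sum_{m\le k}a_m(\lambda)Y_m=Y+o_p(D_N)$ and $P_N^{-1}Y\fdd Z$.
\end{lem}

\noi{\it Proof.} (i) The bound for $Y_m$ follows from \eqref{rho}. Let $F$ be the sum in \eqref{high}, and let $\E_s$ integrate out $\zeta(s)$. By orthogonality,
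\[
\|\Pi_{\ge m}F\|_2^2\le\sum_{|\mathcal B|=m}\Big\|\prod_{s\in\mathcal B}(1-\E_s)F\Big\|_2^2 .
\]
By \eqref{sob}, the $n$th summand of $F$ is a function of $\sum_{j\ge M}b_j\zeta(n-j)$ with uniformly bounded $m$th derivative. So each norm on the right is at most $C\sum_{n=1}^N\prod_{s\in\mathcal B}\bb_{n-s}\1_{\{n-s\ge M\}}$, and \eqref{high} follows. The variables $h(X_\lambda(n))-\E[h(X_\lambda(n))|\F_{n-M}]$ are uncorrelated at lags $\ge M$, so their sum has variance at most $CMN$. Fixing $M$ proves (i).

We next bound the terms in Proposition~\ref{drift}. For $i\ge1$, $\tau_\lambda^iy_m^2/N$ is $O(N_*^{2H_{m+i}-1})$ if $H_m>1/2$, and $o(1)$ otherwise. Hence $\tau_\lambda^{(k+1-m)/2}y_m=o(P_N)$. If $H_k\le1/2$, then also $\tau_\lambda^{(k-m)/2}y_m=o(P_N)$ for $m<k$. Furthermore,
\begin{equation}\label{theta}
\lambda^\vartheta y_m\le CN^{1/2}N_*^{1-\beta-\vartheta}=o(J_N)
\end{equation}
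for a suitable $\vartheta$. Indeed, if $\gamma>2-\beta$ we can take $\vartheta>1-\beta$. Otherwise take $\vartheta$ close to $\gamma-1$, and use $\frac52-\beta-\gamma<2-\gamma<1/\gamma$ when $\mu<\infty$, and $2-\beta-\gamma<1-\gamma/2$ when $\mu=\infty$. This proves (ii) and the first claim in (iii).

Let $H_k>1/2$ and $\lambda_*<\infty$. For $m\le k$, the rescaled coefficient function of the multilinear form $m!\,N^{-H_m}Y_m(t)$ is
\[
(x_1,\dots,x_m)\mapsto\int_0^{[Nt]/N}\prod_iN^\beta b_{\lceil Ns\rceil-\lceil Nx_i\rceil}\,\d s .
\]
It converges a.e.\ to the kernel of $m!\,Z_{m,\lambda_*}(t)$ and is dominated by $C\int_0^1\prod_i|s-x_i|^{-\beta}\d s\in L^2(\R^m)$. Convergence of these functions in $L^2$ implies joint convergence of the forms to the corresponding Wiener--It\^o integrals (\cite{GKS}, \S14.3). Since $N^{2\beta-1}\tau_\lambda\to\kappa\lambda_*^{2\beta-1}$, we get $N^{-H_k}Y\fdd a_k\mathcal Z_{k,\lambda_*}$.

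In the two remaining cases, let $r_\lambda(n)=\sum_jb_jb_{j+|n|}$. Then $n^{2\beta-1}r_\lambda(n)\to\Phi(z)$ as $n\to\infty$, $\lambda n\to z$. The summands of $Y_m$ have covariance $r_\lambda(n)^m/m!$ at lag $n$, with an error $O(\rho(n)^{m-2}n^{-2\beta}\e^{-2\lambda n})$ from repeated indices when $m\ge2$. Summing over $n$ and using the orthogonality of different orders gives $\mathrm{Var}\,Y(t)/P_N^2\to t\sigma_1^2$ or $t\sigma_2^2$, respectively.

Let $M=[(NN_*)^{1/2}]$ if $\lambda_*=\infty$, and $M=[N/\log N]$ otherwise. The terms of $Y_m$ with $\max A>M$ have covariance at most $C\rho(n)^{m-1}M^{1-2\beta}\e^{-\lambda|n|}$. So they contribute at most $CNN_*^{2H_k-1}(N_*/M)^{2\beta-1}=o(P_N^2)$ to the variance of $Y$. After removing them, the summands are $M$-dependent. Cut $[1,N]$ into blocks of length $M'$ separated by gaps of length $M$, where $M=o(M')$ and $M'=o(N)$. A sum of $n$ consecutive summands has variance at most $CnP_N^2/N$. Hence the gaps are negligible, and the block sums are i.i.d.\ with variance $O(M'P_N^2/N)$.

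The squares of all multilinear polynomials $Q$ in the $\zeta(s)$ of degree at most $k$ and with $\|Q\|_2\le1$ are uniformly integrable. To see this, replace $\zeta$ by a bounded standardized function of $\zeta$ whose correlation $\varrho$ with $\zeta$ is near $1$. This changes $Q$ by at most $(2-2\varrho^k)^{1/2}$ in $L^2$, and the new polynomials are bounded in $L^4$ by hypercontractivity \cite{MOO}. So the block sums satisfy Lindeberg's condition, and (iii) follows. \eop

\begin{lem}\label{clt}
Let $H_k<1/2$. Suppose that

(a) for $\lambda=0$, $\E|w(\xi)|_q^2<\infty$ for some $q\in[1,1/H_1]$;

(b) $\eta^0(\zeta)\in L^2$ and $R_1(t)=\sum_{s=1}^{[Nt]}\eta^0(\zeta(s))+o_p(N^{1/2})$;

(c) $\sum_{m<k}|a_m(\lambda)|y_m=o(N^{1/2})$.

\noi Then $N^{-1/2}S_N\fdd\sigma B$, where $\sigma>0$ does not depend on the sequence $\lambda_N$. Conditions (a) and (b) hold if $\E|\zeta|^{2/\beta}<\infty$.
\end{lem}

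\noi{\it Proof.} Note that $k\ge2$. Since $X_\lambda(0)\to X_0(0)$ in $L^2$ with uniformly bounded densities, approximating $h$ by continuous functions shows that $h(X_\lambda(0))\to h(X_0(0))$ in $L^2$. Put
\[
U^M_\lambda(n)=\Pi_{\ge2}\big(h(X_\lambda(n))-\E[h(X_\lambda(n))|\F_{n-M}]\big).
\]
The difference $\Pi_{\ge2}S_N(t)-\sum_{n=1}^{[Nt]}U_\lambda^M(n)$ consists of the terms with $|A|\ge2$ and $\min A\ge M$. For $2\le|A|<k$ use (c) and Lemma~\ref{square} with $u_i=Cw_i(\xi)\1_{\{i\ge M\}}$ and $p=2$. For $|A|\ge k$ use \eqref{high}. By dominated convergence, the difference has $L^2$ norm at most $(\epsilon_M+o(1))N^{1/2}$, where $\epsilon_M\to0$.

For fixed $M$, the variables $U^M_\lambda(n)-U^M_0(n)$ tend to zero in $L^2$ and are uncorrelated at lags $\ge M$. So we may put $\lambda=0$. Up to a term bounded in $L^2$, $\sum_{n=1}^{[Nt]}U_0^M(n)$ equals $\sum_{s=1}^{[Nt]}\varphi^M(s)$, where
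\[
\varphi^M(s)=\sum_{j<M}\big(\E[\,\cdot\,|\F_s]-\E[\,\cdot\,|\F_{s-1}]\big)\Pi_{\ge2}h(X_0(s+j)).
\]
The variables $\eta^0(\zeta(s))+\varphi^M(s)$ are stationary ergodic martingale differences. By the preceding bound, $\|\varphi^M(0)-\varphi^{M'}(0)\|_2\le\epsilon_M+\epsilon_{M'}$, so $\varphi^M(0)\to\varphi$ in $L^2$. The martingale central limit theorem \cite{Bil}, together with (b) and (c), gives the convergence with $\sigma^2=\E\eta^0(\zeta)^2+\E\varphi^2$.

To see that $\varphi\ne0$, test it against $T_l=\prod_{i=0}^{k-1}\zeta(-il)$. Only the sets $A=\{j,j+l,\dots,j+(k-1)l\}$ contribute. Since $\E[\xi w_j(\xi)]=o(\bb_j)$, the bound for the kernels of $R_k$ gives, with some $\epsilon_j'\to0$ independent of $l$,
\[
\E\varphi T_l=a_k\sum_j\prod_{i=0}^{k-1}b(j+il)+O\Big(\sum_j\epsilon'_j\prod_{i=0}^{k-1}\bb_{j+il}\Big)
\sim a_kl^{1-k\beta}\int_0^\infty\prod_{i=0}^{k-1}(u+i)^{-\beta}\d u
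\]
as $l\to\infty$. This is nonzero.

Finally, let $\E|\zeta|^{2/\beta}<\infty$. Then (a) holds with $q=1$ by \eqref{wq}. Each $\eta_j(\zeta)$ tends to $\eta_j^0(\zeta)$ in $L^2$. By dominated convergence, putting $\lambda=0$ in $R_1$ causes a mean square error of at most $N\E(\sum_j|\eta_j(\zeta)-\eta_j^0(\zeta)|)^2=o(N)$. Likewise $\sum_s\E\cE_s^2\le C\E[|w(\xi)|_1\sum_j(j\wedge N)w_j(\xi)]=o(N)$. This proves (b). \eop

\noi{\it Separating large and small innovations.} Let $K=K_N\to\infty$ and $\zeta^>(s)=\zeta(s)\1_{\{|\zeta(s)|>K\}}$. Replace each $\zeta(s)$ with $|\zeta(s)|>K$ by an independent variable with the law of $\zeta$ given $|\zeta|\le K$. Center the resulting sequence and call it $e(s)$. It is i.i.d.\ and independent of the sequence $\zeta^>$, with $|e(s)|\le2K$ and $\|e(s)-\zeta(s)\|_2\to0$. For a homogeneous multilinear form $Q$ of degree $m$,
\begin{equation}\label{swap}
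\|Q(\zeta)-Q(e)\|_2^2=\big(1+(\E e^2)^m-2(\E\zeta e)^m\big)\|Q(\zeta)\|_2^2=o\big(\|Q(\zeta)\|_2^2\big).
\end{equation}
Also $|\eta(x)|\le CK^2$ for $|x|\le K$. Hence
\begin{equation}\label{large}
\sum_{s=1}^{[Nt]}\eta(\zeta(s))=(\text{a function of }\zeta^>)+O_p(K^2N^{1/2}).
\end{equation}

\medskip
\noi{\it Proof of Theorem~\ref{main2}.} In case (i), $D_N/N^{1/2}\to\infty$ and $y_{k+1}=o(D_N)$. By \eqref{dec} and Lemmas~\ref{jump} and \ref{poly},
\[
S_N(t)=\1_{\{H_k\ge1/2\}}Y(t)+\1_{\{\gamma\le2\}}\sum_{s=1}^{[Nt]}\eta(\zeta(s))+o_p(D_N),
\]
and each term has the required limit. If both are present, choose $K$ with $K^2N^{1/2}=o(J_N)$. Then \eqref{swap} and \eqref{large} show that the limits are independent.

For tightness, let $1/H_k<p<\gamma\wedge2$ and consider a sum of $n\le N$ consecutive terms of \eqref{SN}. As $\lambda\le C/n$, Proposition~\ref{drift} and the choice of $\vartheta$ in \eqref{theta} give $|a_m(\lambda)|n^{H_m}\le Cn^{H_k}$ for $m\le k$. Apply Lemma~\ref{poly}(i), and \eqref{Rm} with $q=1$, with $n$ in place of $N$. They show that the $p$th absolute moment of the sum is at most $Cn^{pH_k}$. Since $pH_k>1$, tightness follows (\cite{GKS}, Lemma~4.4.1).

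Case (ii) follows from Lemmas~\ref{poly}(ii) and \ref{clt}. \eop

\noi{\it Proof of Proposition~\ref{red}.} For $\lambda=0$, Lemmas~\ref{poly} and \ref{clt} do not use \eqref{tail}, and $\sum_{m\le k}a_mY_m=a_kY_k$. The first bound in \eqref{ell}, and hence \eqref{bd1}, hold with $\gamma_0$ in place of $\gamma$. For $m\ge2$ apply \eqref{Rm} with $q>1$ close to $1$, taking $p\in(\gamma_0,q\gamma_0)$ if $\gamma_0<2$ and $p=2$ otherwise. This gives \eqref{reduction}. The other claims follow from Lemmas~\ref{poly} and \ref{clt}, \eqref{swap} and \eqref{large}. \eop

\noi{\it Proof of Theorem~\ref{main1}.} Non-degeneracy follows from Proposition~\ref{nondeg} and Lemma~\ref{clt}. If $h$ is not balanced, the convergence is Theorem~\ref{main2} with $\lambda_N\equiv0$. The same is true if $k=1$, because $\gamma H_1>\beta(3-2\beta)>1$. So let $\lambda=0$, $k\ge2$ and $h$ be balanced.

\smallskip
\noi{\it Step 1: the first order term.} By \eqref{eta0} and \eqref{tail}, $\eta(\zeta)\in L^2$. Let $\theta=H_k\vee\frac12$. We claim that
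\begin{equation}\label{first}
R_1(t)=\sum_{s=1}^{[Nt]}\eta(\zeta(s))+o_p(N^\theta).
\end{equation}
Put $n=[Nt]$ and $\kappa_{s,j}=\1_{[1,n]}(s+j)-\1_{[1,n]}(s)$. The error in \eqref{first} is the absolutely convergent sum $\sum_{s,j}\kappa_{s,j}\eta_j(\zeta(s))$.

Fix $\alpha'\in(2,\alpha)$ with $\alpha'\theta\le2$, and let $\hat\eta_j(x)=\eta_j(x)\1_{\{|x|\le M(1+j)^{1/\alpha'}\}}$. If $\kappa_{s,j}\ne0$, then $j\ge|s|\wedge|n-s|$. So replacing $\eta_j$ by $\hat\eta_j$ changes the sum with probability at most
\[
2\sum_s\P\big(|\zeta|>M(1+|s|)^{1/\alpha'}\big)\le CM^{-\alpha}.
\]
The new sum still has mean zero, because $\sum_s\kappa_{s,j}=0$ for each $j$. Now $|\eta_j(x)|\le C(\bb_j^k|x|^k+\bb_j^2)$ and $-k\beta+k/\alpha'-\theta<H_k-1-\theta\le-1$. Hence, for some $\epsilon>0$,
\[
|\hat\eta_j(x)|\le C_M(1+|x|)^{\alpha'\theta}(1+j)^{-1-\epsilon}.
\]
By the von Bahr--Esseen inequality with $p=1/\theta$, the $p$th absolute moment of the new sum is at most $C_M\sum_j(j\wedge n)(1+j)^{-1-\epsilon}=o(N)$. Letting $M\to\infty$ proves \eqref{first}.

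If $\tg>2$, choose $q\in[1,1/H_1]$ with $q<1/\beta$ and $2/q<\gamma$. Then $R_m=O_p(N^{1/2})$ for $m\ge2$ by \eqref{Rm}. The theorem follows from \eqref{first} and Lemma~\ref{poly} if $H_k\ge1/2$, and from Lemma~\ref{clt} if $H_k<1/2$.

From now on $\tg\le2$, so $\beta<3/4<H_1$ and $\gamma<2$. Let $\tJ=N^{1/\tg}$ if $\tg<2$, and $\tJ=(N\log N)^{1/2}$ if $\tg=2$. In the latter case put $\widetilde L=s_hB'$. For $m\ge3$ we may take $q$ slightly above $1/H_1$ in \eqref{Rm}, with $p\in(\tg,q\gamma)$ if $\tg<2$ and $p=2$ otherwise. This gives $R_m=o_p(\tJ)$. It remains to prove that $R_2/\tJ\fdd\widetilde L$, asymptotically independently of $Y_k/P_N$.

\smallskip
\noi{\it Step 2: linearization of $R_2$.} Let $\chi_i(x)=G'_{0,\{i\}}(b_ix)-a_1-a_2b_ix$. Then $\E\chi_i(\zeta)=0$, $\chi_i(x)=\tilde g(b_ix)+O(\bb_i^2)$ and $|\chi_i(x)|\le Cw_i(1+|x|)$. Put
\[
T(f)=\sum_nf_N(n)\sum_{i\ne j}\chi_i(\zeta(n-i))\,b_j\zeta(n-j).
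\]
The kernel of $R_2-T$ for $A=\{i,j\}$ has the mixed derivative
\[
b_ib_j\big\{G''(b_ix+b_jy)-G''(b_ix)-G''(b_jy)+G''(0)\big\}+O\big(\bb_i\bb_j(\bb_i^2+\bb_j^2)\big).
\]
Split the kernel accordingly. The second part contributes $O_p(N^{1/2})$, by Lemma~\ref{square} with $u_i=C\bb_i^3\xi$. The expression in braces is $O(\min(1,|b_ix|)\min(1,|b_jy|))$, so for the first part we may take $u_i=Cw_i(\xi)$ and $v_j=w_j(\xi)$. As $\alpha>2$, we have $\|w_j(\xi)\|_2\le C\bb_j^{1+\epsilon}$ for small $\epsilon>0$. Thus $\beta'>\beta$, and some $q>1/H_1$ is again allowed. Hence $R_2(f)=T(f)+o_p(\tJ)$.

Take $K=\log\log N$, so that $K^2N^{1/2}=o(\tJ)$. Let $\chi_i^>(x)$ be $\chi_i(x)\1_{\{|x|>K\}}$ minus its mean under the law of $\zeta$. Then $|\chi_i-\chi_i^>|\le CK^2\bb_i^2$ and $|\chi_i^>(x)|\le Cw_i(1+|x|)$. We make three changes in $T(f)$.

First, replace $\chi_i$ by $\chi_i^>$. By Lemma~\ref{square} this costs $O_p(K^2N^{1/2})$.

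Second, replace the factor $\zeta(n-j)$ by $e(n-j)$. Apply Lemma~\ref{square} with $\omega=(\zeta,e)$, $p=q=1/H_1$, $\delta=C\|\zeta-e\|_2$, $u'=Cw(\xi)\1_{\{\xi>N^{1/\alpha}\}}$ and $u''=Cw(\xi)\1_{\{\xi\le N^{1/\alpha}\}}$. By \eqref{wq} the cost in $L^p$ is at most
\[
C\delta\Big\{\big(N\E[\xi^{1/\beta};\xi>N^{1/\alpha}]\big)^{H_1}+\big(N\E[\xi^{2H_1/\beta};\xi\le N^{1/\alpha}]\big)^{1/2}\Big\}\le C\delta\tJ=o(\tJ).
\]

Third, add the terms with $i=j$. They form a sum of independent centered variables, with variance at most $CN\E(\sum_j\bb_jw_j(\xi))^2\le CN$.

Altogether,
\begin{equation}\label{lin}
R_2(f)=\sum_rW_re(r)+o_p(\tJ),\qquad W_r=\sum_nf_N(n)\Psi(n)b_{n-r},
\end{equation}
where $\Psi(n)=\sum_i\chi_i^>(\zeta(n-i))$. The weights $W_r$ are functions of $\zeta^>$, and so are independent of $e$.

\smallskip
\noi{\it Step 3: the conditional variance.} Since $\gamma>1$, we have $1/\gamma+\frac12-\beta<H_1/\gamma$. So we can fix $p\in(1,\gamma)$ with $p\beta\ne1$ and
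\begin{equation}\label{gap}
N^{1/p+1/2-\beta}=o(\tJ).
\end{equation}
For sequences $x,y$ put $\langle x,y\rangle=\sum_{n,n'}x_ny_{n'}r_0(n-n')$ and $|x|_*=\langle x,x\rangle^{1/2}$, where $r_0$ is the covariance of $X_0$. By the Hardy--Littlewood--Sobolev inequality, $|x|_*\le C|x|_{1/H_1}$. We have $\sum_rW_r^2=|\sum_sx^s|_*^2$, where the vectors $x^s=(f_N(n)\chi^>_{n-s}(\zeta(s)))_n$ are independent and centered.

Apply the von Bahr--Esseen inequality twice, and then Young's convolution inequality on $\Z^2$. Since $p(2\beta-1)<1$,
\[
\E\Big|\sum_{s\ne s'}\langle x^s,x^{s'}\rangle\Big|^p\le C\big(\E|w(\xi)|_1^p\big)^2\sum_{n,n'=1}^N|r_0(n-n')|^p\le CN^{2-p(2\beta-1)}.
\]
By \eqref{gap}, this off-diagonal sum is $o_p(\tJ^2)$.

Put $Q(x)=|(\chi_j(x))_j|_*^2$. With $q=1/H_1$ in the definition of $\cE_s$,
\[
\big|\,|x^s|_*-|f_N(s)|Q(\zeta(s))^{1/2}\big|\le C\cE_s+CK^2|f_N(s)| .
\]
By \eqref{bd1}, $(\sum_s\cE_s^2)^{1/2}=o_p(\tJ)$. So $\tJ^{-2}\sum_rW_r^2$ has the same limit in law as $\tJ^{-2}\sum_sf_N(s)^2Q(\zeta(s))$.

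Dominated convergence, with the majorant in the proof of Proposition~\ref{nondeg}(ii), gives $Q(\pm\Lambda^\beta)\sim v_\pm\Lambda^{2H_1}$ as $\Lambda\to\infty$. Therefore
\[
\P(Q(\zeta)>y)\sim\big(c_+v_+^{\tg/2}+c_-v_-^{\tg/2}\big)y^{-\tg/2}.
\]
By the limit theorems for nonnegative i.i.d.\ variables \cite{Fel}, $\tJ^{-2}\sum_rW_r^2$ converges in law to a variable $\mathcal V$. For $\tg<2$ it satisfies $\E\e^{-\mathcal V/2}=\exp(-\tilde c\int|f|^{\tg})$, and for $\tg=2$ it is the constant $s_h^2\int f^2$.

Since $\E\Psi(0)^2\le C$, Cauchy--Schwarz gives $\max_r|W_r|=O_p(N^{1/2})=o_p(\tJ/K)$. So Lindeberg's theorem applies to \eqref{lin} conditionally on $\zeta^>$, and $\E\exp(\i R_2(f)/\tJ)\to\E\e^{-\mathcal V/2}$. As $f$ is arbitrary, $R_2/\tJ\fdd\widetilde L$.

\smallskip
\noi{\it Step 4: independence.} We show that the sum in \eqref{lin} is carried by $o_p(N)$ indices. For vectors $z_n$ in a Hilbert space, the inequalities of von Bahr--Esseen and Young give
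\[
\E\Big\|\sum_{n=1}^N\Psi(n)z_n\Big\|^p\le C\,\E|w(\xi)|_1^p\sum_{n=1}^N\|z_n\|^p .
\]
Taking $z_n=f_N(n)(b_{n-r})_{r<-N}\in\ell^2$ and using \eqref{gap}, we get $\sum_{r<-N}W_r^2=o_p(\tJ^2)$. Taking $z_n=f_N(n)b_{n-r}$, we get, uniformly in $|r|\le N$,
\[
\|W_r\|_p\le C\max(1,N^{1/p-\beta})=\epsilon_N\tJ N^{-1/2},\qquad\epsilon_N\to0 .
\]
Choose $M_N\to\infty$ with $M_N^{2-p}\epsilon_N^p\to0$, and let $\cS=\{|r|\le N:|W_r|>M_N\tJ N^{-1/2}\}$. By Step~3, $|\cS|=O_p(N/M_N^2)=o_p(N)$. Moreover,
\[
\sum_{|r|\le N,\ r\notin\cS}W_r^2\le\big(M_N\tJ N^{-1/2}\big)^{2-p}\sum_{|r|\le N}|W_r|^p=o_p(\tJ^2).
\]
Hence $R_2(f)=\sum_{r\in\cS}W_re(r)+o_p(\tJ)$.

Let $e^*$ be obtained from $e$ by replacing $e(r)$, $r\in\cS$, with fresh independent copies. As $\cS$ is a function of $\zeta^>$, the sequence $e^*$ is independent of $\sum_{r\in\cS}W_re(r)$. For each $r$, the squared coefficients of the monomials of $Y_k(t)$ that contain the $r$th variable add up to at most
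\[
\sum_{n,n'=1}^N|b_{n-r}b_{n'-r}|\,\big(C\rho(n-n')\big)^{k-1}\le C\sum_{|n|\le N}\rho(n)^k\le CP_N^2/N .
\]
So, given $\zeta^>$, replacing $e$ by $e^*$ in $Y_k(t)$ causes a mean square error of at most $C|\cS|P_N^2/N=o_p(P_N^2)$. With \eqref{swap}, this shows that $Y_k$ is a function of $e^*$ up to $o_p(P_N)$. The asymptotic independence follows, and the proof is complete. \eop

\end{document}
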